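\documentclass[aps,prl,showpacs,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sech}{\mathop{\mathrm{sech}}}

\begin{document}

\title{Optomechanical Certification of Single-Atom Spin-Charge
Separation in Ultracold Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the transmission of an atom-cavity system can certify the
breakup of a single fermion in a 1D gas, without assuming that the gas is a
Luttinger liquid. We bound the thermal one-particle propagator by integrals
of the charge and spin transmission spectra, for any interaction strength,
trap, linewidth and temperature $T>0$. Two sharp dips with velocities
$u_c\neq u_s$ force the atom to disintegrate within a time inversely
proportional to $T|u_c-u_s|$. For short-range lattice gases whose line shapes
scale as $T\to0$, we prove that the weight of the intact atom is bounded by
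the overlap of the two line shapes. A Landau quasiparticle then requires a
sharp dip common to both channels.
\end{abstract}
\pacs{37.30.+i, 71.10.Pm, 67.85.Lm} \maketitle

A fermion added to a one-dimensional quantum liquid is expected to fall apart
into a charge and a spin that travel at different speeds
\cite{Haldane,Giamarchi}. Following early proposals \cite{Recati,Kollath},
cold atoms have given two views of this effect. Spin and charge were imaged
after a local quench in short Hubbard chains, outside the low-energy regime
\cite{Vijayan}. The two low-energy modes were measured by Bragg spectroscopy
\cite{Senaratne}, in agreement with the Bethe ansatz \cite{He}. A probe based
on spin-selective loss has also been proposed \cite{Tong}. However, two
density modes do not in general imply that a particle breaks up: they also
occur in a three-dimensional binary superfluid \cite{Kim}. The link between
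the modes and the fate of one fermion has been established within the
Luttinger model, by bosonization or Ward identities \cite{DL,MDC}, and by
rigorous renormalization at weak coupling \cite{FM,BFM}. To our knowledge, it
has not been derived from the spectra alone.

Optical cavities give sensitive access to the density response of a quantum
gas \cite{Landig,Helson}. Sun, Liu and Ji \cite{Sun} predicted that a
polarization-degenerate cavity shows the charge and spin modes as two
separately addressable dips. They bosonized a uniform, weakly interacting
gas, so that separation was an input of their model. In this Letter, we prove
that such dips themselves imply separation. We obtain a bound on the
probability that an added atom stays intact, expressed entirely through the
measured spectra and valid at every coupling, and we locate the two fragments.
The method descends from Mermin-Wagner-type bounds on static correlations
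\cite{Hohenberg,PS,KT,MWdec}. The aim of constraining a whole theory by a
two-point function is that of the Jost-Schroer theorem \cite{SW}, and response
integrals have been used before to certify entanglement \cite{Hauke}.

We consider two-component fermions of mass $M$ in a 1D trap, with
$\hbar=k_B=1$ and
\begin{equation}
H=\sum_\sigma\int dx\,\psi^\dag_\sigma
\Big[\frac{p_x^2}{2M}+U(x)\Big]\psi_\sigma+H_{\rm int}.
\label{H}
\end{equation}
Here $U$ includes the chemical potential. $H_{\rm int}$ is any stable
density-density interaction symmetric under
$\uparrow\leftrightarrow\downarrow$, for example a contact interaction of
arbitrary strength. The gas is in the state $\rho\propto e^{-\beta H}$,
$\beta=1/T$, with eigenstates $|\alpha\rangle$ and weights $p_\alpha$. For a
profile $f$, we define
$n_{c,s}(f)=\int dx\,f(\delta n_\uparrow\pm\delta n_\downarrow)$, where
$\delta n_\sigma$ is the density minus its mean. Its spectrum is, for
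$\lambda=c,s$,
\begin{equation}
S_\lambda[f](\omega)=\sum_{\alpha,\alpha'}p_\alpha
|\langle\alpha'|n_\lambda(f)|\alpha\rangle|^2
\delta(\omega-E_{\alpha'}+E_\alpha).
\label{S}
\end{equation}

First, we recall how the cavity measures $S_\lambda$ by standard linear
response (see also Ref.~\cite{Grunwald}). Each polarization couples to one
spin component. Under a symmetric pump, the in-phase and out-of-phase field
fluctuations $a_{c,s}$ have the Hamiltonian
$\sum_\lambda[\Delta a_\lambda^\dag a_\lambda
+g(a_\lambda+a^\dag_\lambda)n_\lambda(f)]$. The real profile $f$ is the
product of the pump and cavity mode functions, and such couplings can be
shaped in space \cite{Orsi}. With decay rate $\kappa$, coupling parameter
$\theta$ and a weak probe $s_\lambda e^{-i\Omega t}$, the mean field obeys
\[
\dot a_\lambda=-(\kappa+i\Delta)a_\lambda-ig\langle n_\lambda\rangle
+\sqrt{2\theta\kappa}\,s_\lambda e^{-i\Omega t}.
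\]
To leading order in $g$, the gas responds at frequency $\Omega$ with
$\langle n_\lambda\rangle=-g\chi_\lambda(\Omega)a_\lambda$, where
$\chi_\lambda$ is its exact susceptibility. Spin-flip symmetry forbids cross
terms. The transmission
$\mathcal T_\lambda=1-\sqrt{2\theta\kappa}\,a_\lambda/s_\lambda$ is therefore
\begin{eqnarray}
\mathcal T_\lambda&=&1-\frac{2\theta\kappa}
{\kappa+i(\Delta-\Omega)-ig^2\chi_\lambda(\Omega)},\nonumber\\
{\rm Im}\,\chi_\lambda&=&\pi(1-e^{-\beta\Omega})S_\lambda[f](\Omega).
\label{T}
\end{eqnarray}
A pole of $\chi_\lambda$ empties the cavity of probe light and gives the dip
of Ref.~\cite{Sun}. In general, Eq.~(\ref{T}) yields $S_\lambda[f]$
\cite{Note}. Since $H$ is real, a complex profile has
$S_\lambda[h]=S_\lambda[{\rm Re}\,h]+S_\lambda[{\rm Im}\,h]$. From here on we
treat $S_\lambda$ as data.

To describe one atom, we set $R=\rho^{1/2}$ and introduce
\begin{eqnarray}
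\G(x,y;t)&=&2\,\Tr[R\,\psi_\uparrow(x,t)\,R\,\psi^\dag_\uparrow(y)]
\nonumber\\
&=&\int d\omega\,\frac{\mathcal A(x,y;\omega)}{\cosh(\beta\omega/2)}\,
e^{-i\omega t},
\label{G}
\end{eqnarray}
where $\mathcal A$ is the normalized one-particle spectral function. The second
line follows from
$2\sqrt{p_\alpha p_{\alpha'}}=(p_\alpha+p_{\alpha'})\sech(\beta\omega/2)$.
Thus $\G$ propagates an atom or hole within a few $T$ of the Fermi level. For
a normalized packet $\varphi$, the weight that can be recovered as one intact
atom, anywhere in the gas, is
\begin{equation}
P(t)=\int dx\,\Big|\int dy\,\G(x,y;t)\varphi(y)\Big|^2 .
\label{P}
\end{equation}
For free atoms in any trap, $P$ is constant in time, and it is close to one
for a packet at the Fermi level. A stable quasiparticle of residue $Z$ keeps
$P$ of order $Z^2$. A small $P$ therefore cannot be explained by the
spreading of the packet.

To proceed, we relate $\G$ to $S_\lambda$. Let
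$B=\psi^\dag_\uparrow(\varphi)$ create the packet, and let
$A=\psi_\uparrow(\tilde\varphi,t)$ remove another normalized packet at time
$t$. For Hermitian $Q,\tilde Q$ of finite variance, put $Y=RQ-\tilde QR$.
Cyclicity of the trace gives
\begin{eqnarray}
&&\Tr(RAR[Q,B])-\Tr(R[A,\tilde Q]RB)\nonumber\\
&&\qquad=\Tr(BRA\,Y)-\Tr(Y^\dag ARB).
\label{id}
\end{eqnarray}
By the anticommutation relations, $\Pi=B^\dag B$ and $\tilde\Pi=AA^\dag$ are
projectors, with $BB^\dag=1-\Pi$ and $A^\dag A=1-\tilde\Pi$. In the
Hilbert-Schmidt norm,
\begin{eqnarray*}
\|BRA\|_2^2&=&\Tr(R\Pi R\tilde\Pi),\\
\|ARB\|_2^2&=&\Tr[R(1-\Pi)R(1-\tilde\Pi)].
\end{eqnarray*}
These are two of four nonnegative terms that sum to $\Tr R^2=1$. Hence
$\|BRA\|_2+\|ARB\|_2\le\sqrt2$, and the Schwarz inequality yields
\begin{equation}
2\big|\Tr(RAR[Q,B])-\Tr(R[A,\tilde Q]RB)\big|\le\sqrt8\,\|Y\|_2 .
\label{ward}
\end{equation}
No higher correlation function remains on the right.

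We now choose real profiles $f,f_1,f_2$ for each channel and take
\begin{equation}
Q=n_\lambda(f),\quad
\tilde Q=n_\lambda(f_1,t)+\dot n_\lambda(f_2,t).
\label{Q}
\end{equation}
With $\omega=E_{\alpha'}-E_\alpha$, we have
$\langle\alpha'|Y|\alpha\rangle
=\sqrt{p_\alpha}\langle\alpha'|n_\lambda(h_\omega)|\alpha\rangle$, so that
\begin{eqnarray}
\epsilon_\lambda^2&\equiv&\|Y\|_2^2
=\int d\omega\,S_\lambda[h_\omega](\omega),\nonumber\\
h_\omega&=&e^{-\beta\omega/2}f-e^{i\omega t}(f_1+i\omega f_2).
\label{eps}
\end{eqnarray}
This number is fixed by the spectra of the three profiles and their pairwise
sums. Both commutators in Eq.~(\ref{ward}) are at equal times. Moreover,
$H_{\rm int}$ commutes with the densities, so $\dot n_\lambda(f_2)$ acts on an
$\uparrow$ atom as the one-body operator $\{p_x,f_2'\}/2M$. Maximizing over
smooth $\varphi$ and $\tilde\varphi$, we obtain in operator norm
\begin{equation}
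\Big\|\G(t)f-\Big(f_1+\frac{\{p_x,f_2'\}}{2M}\Big)\G(t)\Big\|
\le\sqrt8\,\epsilon_\lambda .
\label{op}
\end{equation}
Suppose that $f=1$ on the support of $\varphi$, and that $f_1$ and $f_2'$
vanish outside a closed set $C_\lambda$. Then the part of the integral
(\ref{P}) outside $C_\lambda$ is at most $8\epsilon_\lambda^2$. If $C_c$ and
$C_s$ do not overlap, every point lies outside one of them, and
\begin{equation}
P(t)\le8\,(\epsilon_c^2+\epsilon_s^2).
\label{main}
\end{equation}
This is our first main result. An intact atom must be both where the spectra
send its charge and where they send its spin. The bound is linear in the
spectra, so it also holds for averages over independent tubes.

For a uniform gas, let $\varphi$ be supported in $|x|\le\ell$. Choose trial
velocities $u_c\ne u_s$ and a time with $d\equiv|u_c-u_s|t/2>\ell$. Let $f=1$
for $|x|\le\ell$, falling linearly to zero at $|x|=d$, and take d'Alembert's
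profiles
\[
f_1=\frac{f(x-u_\lambda t)+f(x+u_\lambda t)}{2},\quad
f_2=-\frac{1}{2u_\lambda}\int_{x-u_\lambda t}^{x+u_\lambda t}\!f .
\]
The sets $C_\lambda=\{||x|-u_\lambda t|\le d\}$ meet only at their edges. In
terms of the dynamic structure factor, Eq.~(\ref{eps}) becomes
\begin{eqnarray}
\epsilon_\lambda^2&=&\int\frac{dq\,d\omega}{2\pi}\,|\hat f(q)|^2
S_\lambda(q,\omega)\,|e^{-\beta\omega/2}-z_\lambda|^2,\nonumber\\
z_\lambda&=&e^{i\omega t}\Big(\cos u_\lambda qt
-\frac{i\omega}{u_\lambda q}\sin u_\lambda qt\Big).
\label{uniform}
\end{eqnarray}
Note that $z_\lambda=1$ at $\omega=\pm u_\lambda q$. Suppose that the data are
sharp lines of weight $K_\lambda$, as in the model of Ref.~\cite{Sun}:
\begin{equation}
S_\lambda(q,\omega)=\frac{K_\lambda|q|}{\pi}\,
\frac{\delta(\omega-u_\lambda|q|)-\delta(\omega+u_\lambda|q|)}
{1-e^{-\beta\omega}} .
\label{lines}
\end{equation}
The frequency integral then equals
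$(2K_\lambda|q|/\pi)\tanh(\beta u_\lambda|q|/4)$. Using $\tanh y\le y$ gives
$\epsilon_\lambda^2\le(\beta K_\lambda u_\lambda/2\pi)\int f'^2$, and
$\int f'^2=2/(d-\ell)$. We arrive at
\begin{equation}
P(t)\le\frac{16\,(K_cu_c+K_su_s)}{\pi T\,(|u_c-u_s|\,t-2\ell)} .
\label{life}
\end{equation}
Any further measured weight adds its share through Eq.~(\ref{uniform}). The
dimension is essential: in 3D, $\int|\nabla f|^2$ does not tend to zero as the
window widens.

The time scale in Eq.~(\ref{life}) is optimal up to a numerical factor. In the
Luttinger model with $K_c=K_s=1$, the known thermal Green function
\cite{Giamarchi,LeHur,Yashenkin} gives, for right movers,
$|\G|^2\propto\prod_\lambda\sech[\pi T(x/u_\lambda-t)]$. There $P$ decays at
the rate $\pi T|u_c-u_s|/\max_\lambda u_\lambda$. That decay is exponential,
while our bound is a power law that needs no model.

In experiments, it is simplest to use a single profile, such as
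$f=\cos(\pi x/L)$ in a box of length $L$. We set $f_2=0$ and
$f_1=\zeta_\lambda f$, with $\zeta_c=-\zeta_s=\pm1$, and average
Eq.~(\ref{Q}) over the two channels. Then $Q=\int f\,\delta n_\uparrow$, while
$\tilde Q=\zeta_c\int f\,\delta n_\downarrow(t)$ commutes with $A$. The two
contributions to $Y$ have opposite spin-flip parity and are orthogonal, so
$\|Y\|_2^2=(\epsilon_c^2+\epsilon_s^2)/4$. Equation~(\ref{ward}) gives
\begin{eqnarray}
&&\|\G(t)f\|^2\le2(\epsilon_c^2+\epsilon_s^2),\label{single}\\
&&\epsilon_\lambda^2=\frac2\pi\int_0^\infty\! d\Omega\,
{\rm Im}\,\chi_\lambda\,
\frac{\cosh(\beta\Omega/2)-\zeta_\lambda\cos\Omega t}{\sinh(\beta\Omega/2)} .
\nonumber
\end{eqnarray}
The second line uses detailed balance and is written for spectra with no
weight at $\Omega=0$. Let $\omega_\lambda$ and $\gamma_\lambda$ be the mean and
rms width of the probability density
$2\,{\rm Im}\,\chi_\lambda/[\pi\Omega\chi_\lambda(0)]$ on $\Omega>0$. Suppose
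that the interaction is tuned to $\omega_c=2\omega_s$, and take
$t=\pi/\omega_s$ and $\zeta_c=1$. Then
$1-\zeta_\lambda\cos\Omega t\le(\Omega-\omega_\lambda)^2t^2/2$. With
$(\cosh y-1)/\sinh y\le y/2$ and $\sinh y\ge y$, we find
\begin{equation}
\|\G(t)f\|^2\le2\sum_\lambda\chi_\lambda(0)
\Big[\frac{\omega_\lambda^2+\gamma_\lambda^2}{4T}
+\frac{\pi^2T\gamma_\lambda^2}{\omega_s^2}\Big].
\label{octave}
\end{equation}
Only the temperature and the positions, widths and strengths of the two dips
enter. For illustration, take the free-fermion strength
$\chi_\lambda(0)=1/\omega_\lambda$, with $\gamma_\lambda=0.01\,\omega_s$ and
$T=15\,\omega_s$. The right side is then below $0.15$. For free atoms at a
temperature well above the level spacing, the left side stays close to one.

The same data also locate the fragments. A weak transfer pulse with a
normalized Gaussian envelope $\Phi$ of rms duration $\tau$ adds one atom through
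$B_\tau=\int ds\,\Phi(s)B(s)$. The resulting state is
$\rho'=B_\tau\rho B_\tau^\dag/\mathcal N$, where
$\mathcal N=\langle B_\tau^\dag B_\tau\rangle$ is the transfer probability per
squared pulse area. Comparing matrix elements shows that
$B_\tau R=R\int ds\,\Phi(s+i\beta/2)B(s)$. The last integral has norm at most
$e^{\beta^2/8\tau^2}$, so $\rho'\le e^{\beta^2/4\tau^2}\rho/\mathcal N$ as
operators. For the observables (\ref{Q}), this implies
\begin{equation}
\Tr[\rho'(Q-\tilde Q)^2]\le\frac{e^{\beta^2/4\tau^2}}{\mathcal N}
\int d\omega\,S_\lambda[h^0_\omega](\omega),
\label{frag}
\end{equation}
with $h^0_\omega=f-e^{i\omega t}(f_1+i\omega f_2)$. For the lines
(\ref{lines}) and d'Alembert's profiles, the right side vanishes. The excess
charge initially in the window is then reproduced exactly by an observable
supported in $C_c$ at time $t$, and the excess spin by one supported in $C_s$.
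This is the wave-packet separation of Refs.~\cite{Recati,Kollath}, deduced
from equilibrium spectra.

So far, we have used one velocity per channel, and Eq.~(\ref{uniform}) weights
high-frequency tails by $\omega^2$. This is costly at strong coupling, where
the spin current is not conserved. In an optical lattice both drawbacks can be
removed. Let $H$ now be any sum of terms of uniformly bounded range and norm on
a chain, each conserving $N_\uparrow$ and $N_\downarrow$. The Lieb-Robinson
bound \cite{LR,NSY} states that
\begin{equation}
\|[n_\sigma(x,t),\psi_\uparrow(y)]\|\le C_0\,e^{V|t|-|x-y|},
\label{LR}
\end{equation}
where $C_0$ and $V$ depend only on the range and norm. We let
$\beta\to\infty$, with the chain extending much farther than $\beta$ on both
sides of the origin. For real, smooth, compactly supported $w(\xi,s)$, define
\begin{eqnarray*}
N_\lambda(w)&=&\sum_x\int ds\,w(x/\beta,s)\,\delta n_\lambda(x,\beta s),\\
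w_v(\xi)&=&\int ds\,w(\xi+vs,s),
\end{eqnarray*}
with $\delta n_{c,s}=\delta n_\uparrow\pm\delta n_\downarrow$. Our only
hypothesis on the data is that, for $q$ and $\omega$ of order $T$, each
spectrum tends to a line shape $\mu_\lambda$ in the variable $v=\omega/q$.
Precisely, for every such $w$,
\begin{eqnarray}
\lim_{\beta\to\infty}\langle N_\lambda(w)^2\rangle
&=&\int\mu_\lambda(dv)\,\|w_v\|_v^2,\label{hyp}\\
\|F\|_v^2&=&\int\frac{dq}{2\pi}\,|\hat F(q)|^2\,
\frac{|q|}{2\pi}\coth\frac{|vq|}{2},\nonumber
\end{eqnarray}
where $\mu_\lambda$ is a finite positive measure with compact support not
containing $v=0$. The lines (\ref{lines}) correspond to
$\mu_\lambda=K_\lambda(\delta_{u_\lambda}+\delta_{-u_\lambda})$, but broad and
multiple lines are allowed. Our second main result is that, for any normalized
packets supported in $|x|\le\beta\ell$,
\begin{eqnarray}
&&\limsup_{t\to\infty}\,\limsup_{\beta\to\infty}P(\beta t)
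\le\int c(v)\,\min(d\mu_c,d\mu_s),\nonumber\\
&&c(v)=\frac{16}{\pi}\Big(\frac{\ell}{|v|}+\frac1{\sqrt{12}}\Big).
\label{overlap}
\end{eqnarray}
The weight of the intact atom is bounded by the overlap of the two dips.

We prove Eq.~(\ref{overlap}) in three steps. Fix $\lambda$, and enlarge $V$ so
that $|v|\le V$ on the support of $\mu_\lambda$. For a family of profiles
$F=(F_v)$, write $\|F\|^2=\int\mu_\lambda(dv)\|F_v\|_v^2$. Since
$y\coth y\le1+y^2/3$,
\begin{equation}
\|F_v\|_v^2\le\frac1{\pi|v|}\int d\xi\,
\Big(F_v^2+\frac{v^2}{12}F_v'^2\Big).
\label{sob}
\end{equation}
Convergence in $L^2(\mu_\lambda;H^1)$, where $H^1$ is the Sobolev space, thus
implies convergence in $\|\cdot\|$. For a closed interval $I$, we call $w$
spacelike to $(I,t_0)$ if it is supported where
${\rm dist}(\xi,I)>V|s-t_0|$.

The first step is to show that every family that is bounded in $H^1$ and has
$F_v=0$ on $I-vt_0$ is a limit of families $(w_v)$ with $w$ spacelike to
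$(I,t_0)$. A time shift reduces this to $t_0=0$. Let $b$ be a test function
supported outside $I$, and let $\delta_\eta$ be a smooth unit bump supported in
$|s|\le\eta$. Then $w=b(\xi)(-\partial_s)^m\delta_\eta(s)$ is spacelike for
small $\eta$, and $w_v\to v^mb^{(m)}$ as $\eta\to0$. On either side of $I$, a
test function is the $m$th derivative of a test function exactly when its
moments of order $k<m$ vanish. These moments can be cancelled by adding fixed
multiples of $r^{-k-1}e_k(\pm\xi/r)$, where the test functions $e_k$ on $(1,2)$
are dual to the monomials. The added terms have $H^1$ norm $O(r^{-1/2})$ as
$r\to\infty$. Hence $v^mb(\xi)$ is a limit of the required kind for all $m$ and
$b$. Polynomials are dense in $L^2(\mu_\lambda)$, and the functions $b$ are
dense among $H^1$ functions vanishing on $I$. This completes the step.

The second step applies Eq.~(\ref{ward}). Let $J$ be a closed interval of
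velocities, possibly unbounded, and let $A$ remove a packet supported in
$\beta tJ$ at time $\beta t$. Take families $F,\tilde F$ bounded in $H^1$, with
\[
F_v=1\ \mbox{on }[-\ell,\ell],\qquad \tilde F_v=0\ \mbox{on }t(J-v).
\]
By the first step, $\tilde F$ is approximated by some $\tilde w$ spacelike to
$(tJ,t)$. Next let $w^0=b_0(\xi)\delta_\eta(s)$, where $V\eta<1$ and the test
function $b_0$ equals one for $|\xi|\le\ell+1$. Then $F_v-w^0_v$ vanishes on
$[-\ell,\ell]$. Hence $F$ is approximated by $w=w^0+w^1$, with $w^1$ spacelike
to $([-\ell,\ell],0)$.

Set $Q=N_\lambda(w)$ and $\tilde Q=N_\lambda(\tilde w)$. The total
$N_\uparrow\pm N_\downarrow$ is conserved, and its commutator with $B$ is $B$.
All remaining terms of $[Q,B]$, and all terms of $[A,\tilde Q]$, lie outside
the light cone by a distance proportional to $\beta$. By Eq.~(\ref{LR}), both
$[Q,B]-B$ and $[A,\tilde Q]$ tend to zero in norm, uniformly in the packets.

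It remains to estimate $Y=R(Q-\tilde Q)+[R,\tilde Q]$. The norm of the first
term converges by Eq.~(\ref{hyp}). The squared norm of the second, which is
twice the Wigner-Yanase skew information \cite{WY}, is the integral of
$2[1-\sech(\beta\omega/2)]$ against the symmetrized spectral measure of
$\tilde Q$. Applying Eq.~(\ref{hyp}) to sums of $\tilde w$ and its time
translates shows that the Fourier transform of this measure, in the variable
$\beta\omega$, converges to a continuous function. By L\'evy's theorem the
measure converges weakly. Thus $\|[R,\tilde Q]\|_2\to|(\tilde w_v)|_*$, where
\begin{eqnarray}
|F|_*^2&=&\int\mu_\lambda(dv)\int\frac{dq}{2\pi}\,|\hat F_v|^2\,
\frac{|q|}{\pi}\tanh\frac{|vq|}{4}\nonumber\\
&\le&\int\mu_\lambda(dv)\,\frac{|v|}{4\pi}\int d\xi\,F_v'^2 .
\label{skew}
\end{eqnarray}
Since $|F|_*^2\le2\|F\|^2$, we may pass from $w,\tilde w$ to $F,\tilde F$. Let
$P_J$ be the part of $P(\beta t)$ from $x\in\beta tJ$. Maximizing
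Eq.~(\ref{ward}) over the removed packet gives
\begin{equation}
\limsup_{\beta\to\infty}P_J\le8\big(\|F-\tilde F\|+|\tilde F|_*\big)^2 .
\label{PJ}
\end{equation}

The third step is the choice of families. Fix $D>0$ and let
$J_t=\{v:t\,{\rm dist}(v,J)<\ell+D\}$. For $v\notin J_t$, let $F_v=\tilde F_v$
fall linearly from one at $|\xi|=\ell$ to zero at $|\xi|=\ell+D$. For
$v\in J_t$, take $\tilde F_v=0$, and let
$F_v=e^{-\sqrt{12}(|\xi|-\ell)/|v|}$ outside $[-\ell,\ell]$. The conditions of
the second step hold, and Eqs.~(\ref{sob}) and (\ref{skew}) give
\[
8\|F-\tilde F\|^2\le\int_{J_t}c\,d\mu_\lambda,\qquad
|\tilde F|_*^2\le\frac{\int|v|\,d\mu_\lambda}{2\pi D}.
\]
As $t\to\infty$, $J_t$ shrinks to $J$. Letting $D\to\infty$ afterwards, we
obtain for both channels
\begin{equation}
\limsup_{t\to\infty}\,\limsup_{\beta\to\infty}P_J\le\int_Jc\,d\mu_\lambda .
\label{local}
\end{equation}
Finally, we divide the velocity axis into finitely many intervals whose
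endpoints carry no weight, and use the smaller of the two bounds on each. The
set on which $d\mu_c\le d\mu_s$ can be approximated in the measure
$\mu_c+\mu_s$ by finite unions of such intervals. This proves
Eq.~(\ref{overlap}).

As a consequence, consider a uniform chain with a Landau quasiparticle of
velocity $v\ne0$ and residue $Z$. By this we mean that at wave number
$k_F+k/\beta$ the spectral function, as a measure in $\nu=\beta\omega$, has a
limit containing $Z\delta(\nu-vk)$. Take the packet
$\beta^{-1/2}e^{ik_Fx}\phi(x/\beta)$, where
$\phi=\ell^{-1/2}\cos(\pi\xi/2\ell)$ on $|\xi|\le\ell$ and $\ell=|v|$. Project
$\G(\beta t)\varphi$ on the packet with envelope $\phi(\xi-vt)$. Because the
spectral function is positive, the time average of the limiting amplitude is at
least
\[
Z\int\frac{dk}{2\pi}\,|\hat\phi|^2\sech\frac{vk}{2}\ge Ze^{-\pi^2/32}.
\]
Here we used $\sech y\ge e^{-y^2/2}$, Jensen's inequality and
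$\int\phi'^2=\pi^2/4v^2$. At late times the displaced packet lies in $\beta tJ$
for any neighborhood $J$ of $v$. Shrinking $J$ in Eq.~(\ref{local}) yields
\begin{equation}
Z^2\le13\,\min\big[\mu_c(\{v\}),\,\mu_s(\{v\})\big].
\label{Z}
\end{equation}
A quasiparticle must therefore appear as a sharp dip at its own velocity in
both channels. If the two spectra share no sharp dip, then $Z=0$, whatever the
interaction and even if the broad parts of the dips overlap.

These results are tests to be applied to data. We have not derived
Eq.~(\ref{hyp}) for a particular interacting chain, although Luttinger theory
predicts it for the doped repulsive Hubbard model. Equations~(\ref{overlap})
and (\ref{Z}) do not distinguish breakup in flight from a loss of low-energy
weight already at $t=0$, whereas Eqs.~(\ref{life}) and (\ref{frag}) describe
the flight at fixed $T$. A useful bound also needs narrow lines at
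$|q|\ll T/u_\lambda$. The Bragg spectra of Ref.~\cite{Senaratne}, taken at
$q\simeq0.2k_F$, are broadened by the trap, curvature and backscattering, and
we do not claim that they pass the test.

In summary, we have bounded the propagation of a single fermion by the charge
and spin spectra that a cavity transmits. The bound holds at any coupling, in
any trap and for any linewidth, and it turns a sufficiently sharp double dip
into a proof that the atom separates. Fermi statistics entered only through the
projectors leading to Eq.~(\ref{ward}), so an extension to two-component Bose
gases would need a separate bound on the two four-point norms there.

\begin{thebibliography}{99}
\bibitem{Note} Weight exactly at $\Omega=0$ does not absorb. It equals $T$
times the difference between the isothermal susceptibility and
$\chi_\lambda(\Omega\to0)$, and must be included in Eq.~(\ref{eps}).
\end{thebibliography}

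\end{document}
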